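# The local Hikita conjecture in non-symmetric finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot constructed a comparison map from each completed B-algebra of a Coulomb branch with symmetrizers to the cohomology of a Lagrangian in a quiver variety. We prove that this map is injective in types $B_n$, $C_n$, $F_4$ and $G_2$, for all integral parameters. Its image is the pure part of the cohomology, which is isomorphic to the Chow ring. We also present these rings by relations indexed by the monomials of fundamental $q$-characters.

## 1. Introduction

### 1.1. Previous results

Let $\mathfrak g$ be a simple Lie algebra with Dynkin set $I$ and minimal symmetrizer $(d_i)$. Fix an integral flavour $\rho$ and an integral weight $\gamma$ of a quantized Coulomb branch of type $\mathfrak g$. Varagnolo and Vasserot [VV] consider two maps from the completed Cartan algebra:
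$$r_\gamma:\widehat R_\gamma\twoheadrightarrow\widehat{\mathrm B}_\gamma,\qquad \kappa_\gamma:\widehat R_\gamma\to H^*(\mathfrak L_{\rho,\gamma},\mathbb C).$$
Here $\widehat{\mathrm B}_\gamma$ is the completed B-algebra, $\mathfrak L_{\rho,\gamma}$ is a smooth Lagrangian in a Nakajima variety of the unfolded quiver, and $\kappa_\gamma$ is the Kirwan map. The *local Hikita conjecture* is the equality $\ker r_\gamma=\ker\kappa_\gamma$.

In symmetric types, $\mathfrak L_{\rho,\gamma}$ retracts onto a graded quiver variety. There [VV, Thms. 5.1, 9.7] proves the conjecture under a dimension bound; another construction of the comparison map is in [BT]. The bound follows from [KTWWY] in most ADE cases, and from the preprint [O] for all quivers.

In non-symmetric types, the best result I know is [VV, Thm. 10.2]. It gives
$$\ker r_\gamma\subseteq\ker\kappa_\gamma, \tag{1.1}$$
hence a map $\Phi_\gamma:\widehat{\mathrm B}_\gamma\to H^*(\mathfrak L_{\rho,\gamma})$, which is nonzero whenever its source is nonzero. It does not give injectivity. The symmetric dimension count does not carry over, because odd cohomology occurs and $\Phi_\gamma$ need not be surjective [VV, Prop. C.1].

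### 1.2. New results

**Theorem A.** *Let $\mathfrak g$ be of type $B_n$, $C_n$, $F_4$ or $G_2$. For every integral pair $(\rho,\gamma)$ we have $\ker r_\gamma=\ker\kappa_\gamma$. The map $\Phi_\gamma$ and the cycle map give isomorphisms*
$$\widehat{\mathrm B}_\gamma\ \xrightarrow{\ \sim\ }\ \bigoplus_k W_kH^k(\mathfrak L_{\rho,\gamma},\mathbb C)\ \xleftarrow{\ \sim\ }\ CH^*(\mathfrak L_{\rho,\gamma})_{\mathbb C},$$
*where $W$ is the weight filtration.*

To state the presentation, call $s=(i,p)\in I\times\mathbb Z$ a *slot*. It has *position* $p$ and *colour* $(i,p\bmod 2d_i)$. Put $s^+=(i,p-2d_i)$. The colours of $(i,p)$ and $(j,p')$ are *adjacent* if $i\sim j$ and $p-p'$ is an odd multiple of $\min(d_i,d_j)$. Write $s'\vdash s$ if the two colours are adjacent and the position of $s'$ lies strictly between those of $s^+$ and $s$.

The pair $(\rho,\gamma)$ consists of finitely supported multiplicities $w_s$ and $v_s$, in the centred positions of [VV]. The ring $\widehat R_\gamma$ is the completion of $S=H^*_G(\mathrm{pt})$, where $G=\prod_sGL(v_s)$. Let $Q_s(u)=\prod(u-x)$, the product over the Chern roots $x$ of $GL(v_s)$. Put
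$$a_s(u)=u^{w_{s^+}}\frac{\prod_{s'\vdash s}Q_{s'}(u)}{Q_s(u)Q_{s^+}(u)},\qquad A_s^{-1}=\frac{\prod_{s'\vdash s}Y_{s'}}{Y_sY_{s^+}}.$$
With $Y_{(i,p)}=Y_{i,q^{-p}}$, the $A_s$ are the usual root monomials of $U_q(\widehat{\mathfrak g})$. For a monomial $m=Y_o\prod_sA_s^{-c_s}$ of the fundamental $q$-character $\chi_q(L(Y_o))$, set
$$\Theta_m(u)=Q_o(u)\prod_sa_s(u)^{c_s}\in S(\!(u^{-1})\!).$$
The *polar coefficients* of a series are its coefficients of negative powers of $u$.

**Theorem B.** *We have $\widehat{\mathrm B}_\gamma=S/J$, where $J$ is as follows.*

1. *In types $B_n$, $C_n$ and $G_2$, it is generated by the polar coefficients of all the $\Theta_m$, for all slots $o$.*
2. *In type $F_4$, one adds the polar coefficients of $\Theta_m\sum_s\delta_s\,a_s'/a_s$ for each $m$ whose variety $\mathcal F_{\mathbf c}$ of §3 is a curve. The $\delta_s$ are the degrees of its tautological bundles on any one component.*

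For example, take type $B_2$ with $1$ long and $2$ short, and $o=(2,0)$. The relations say that the following series are polynomials:
$$u^{w_{2,-2}}\frac{Q_{1,-1}}{Q_{2,-2}},\qquad u^{w_{2,-2}+w_{1,-5}}\frac{Q_{2,-4}}{Q_{1,-5}},\qquad \frac{u^{w_{2,-2}+w_{1,-5}+w_{2,-6}}}{Q_{2,-6}}.$$

We first compute $\ker\kappa_\gamma$ (§§2–5), in the spirit of Kirwan's proof that the Mumford relations are complete [Ki]. We then prove that its generators vanish in the B-algebra (§§6–8), using R-matrices of quiver Hecke algebras.

The proof uses the following results of Hernandez. The $F_4$ statement is a published computer calculation.

> **(H)** In types $B_n$ and $C_n$ [H2, Thm. 3.5] and $G_2$ [H1, Appendix], all coefficients of fundamental $q$-characters equal $1$. In type $F_4$, each coefficient of a fundamental $q,t$-character is $1$ or $t+t^{-1}$ [H2, Appendix].

We make no claim about the global map of [VV, App. A].

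## 2. A tower of vector bundles

The graph of colours consists of two copies of a Dynkin graph $\Gamma$, of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ respectively. For each slot $s$ with $w_s>0$, add a *red* vertex joined only to the colour of $s$. Until §6, "module" means a module over the preprojective algebra. For a module $M$ and a vertex $j$, the preprojective relation gives a complex
$$M_j\xrightarrow{\ \mathrm{out}\ }\widetilde M_j:=\bigoplus_{j'\sim j}M_{j'}\xrightarrow{\ \mathrm{in}\ }M_j. \tag{2.1}$$
Let $\mathbb C_j$ be the simple module at $j$.

List the slots of the first copy of $\Gamma$ with positions in a large interval, by decreasing position. Then do the same for the second copy. Insert the red vertex of $(i,p)$ at position $p+\frac12$. This gives a word $(i_1,\dots,i_{n'})$.

Attach to the $l$-th letter a space $V_l$ at the vertex $i_l$. Its dimension $v_l$ is $v_s$ for a slot and $w_s$ for a red letter. The group $G$ acts trivially on the red spaces. Write $l^+$ and $l^-$ for the next and previous occurrences of $i_l$.

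Let $\ell$ be the length of the longest element $w_0$ for $\Gamma$, and let $r=\max d_i$. By [FO], the slots of one copy lying in $rh^\vee$ consecutive positions form a reduced word for $w_0$; they are the vertices of a twisted Auslander–Reiten quiver. Translation by $rh^\vee$ acts on colours by the involution $*=-w_0$. Break ties periodically, so that the slot $\ell$ places after one of colour $j$ has colour $j^*$. Then **any $\ell$ consecutive slots of one copy form a reduced word for $w_0$**. Inserting red letters preserves reducedness, by Tits' word theorem, since each occurs only once.

Put $M^k=\bigoplus_{l>k}V_l$. Let $\Lambda'_k$ be the variety of module structures on $M^k$ such that, for every $l>k$, the subspace $M^l$ is a submodule whose map $\mathrm{in}$ at $i_l$ is onto. Let $\Lambda_k\subseteq\Lambda'_k$ be the open subset where $\mathrm{in}$ is also onto at $i_k$. By the proof of [VV, Lem. 3.9],
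$$\mathfrak L_{\rho,\gamma}=\Lambda'_0/P_\gamma,$$
where $P_\gamma$ acts freely and has Levi factor $G$. Restriction to $M^k$ makes $\Lambda'_{k-1}$ a vector bundle over $\Lambda_k$, with fibre $\operatorname{Hom}(V_k,\ker\mathrm{in})$.

Let $\mathsf H(X)$ denote either the Chow group or the pure Borel–Moore homology $\bigoplus_kW_{-k}H^{BM}_k(X)$, with complex coefficients. Equivariant versions are defined by finite-dimensional approximation. Both theories have proper pushforwards, smooth pullbacks and localized Euler classes, and satisfy the following:

* For $Z\subseteq X$ closed, $\mathsf H(Z)\to\mathsf H(X)\to\mathsf H(X\setminus Z)\to0$ is exact.
* Pullback to a vector bundle is bijective.
* Pushforward along a proper surjection is surjective.

For Borel–Moore homology these properties hold because $H_k^{BM}$ has weights $\ge-k$.

By descending induction, $S$ surjects onto each $\mathsf H^G(\Lambda_k)\cong\mathsf H^G(\Lambda'_{k-1})$. Let $J_k$ be the kernel, and put $J=J_1$. Then
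$$0=J_{n'}\subseteq\dots\subseteq J_1=J,\qquad S/J\cong\mathsf H(\mathfrak L_{\rho,\gamma}). \tag{2.2}$$
Moreover, $J_k/J_{k+1}$ is the image of $\mathsf H^G(\Lambda'_k\setminus\Lambda_k)$.

Call $k$ *relevant* if it is a slot followed by at least $\ell$ slots of the same copy. For every other $k$ we have $M^k_{i_k}=0$, so $\Lambda_k=\Lambda'_k$.

**In §§3–7 we fix a relevant index and shift the numbering so that it is $0$.** Put $i=i_0$, and let $n$ be the index of the $\ell$-th slot after $0$.

## 3. Flags in a projective module

Let $\widehat\Gamma$ be the copy of $\Gamma$ containing $i$, together with its red vertices. This section applies both to $\widehat\Gamma$ with the reduced word $(i_1,\dots,i_n)$, and to $\Gamma$ with the subword of slots.

Let $P$ be the projective module at $i$, graded by path length. Put $P^{-1}=P^0=P$. For $l\ge1$, let $P^l\subseteq P^{l-1}$ be the smallest submodule with quotient supported at $i_l$. The next lemma is standard.

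**Lemma 3.1.** *Let $1\le l\le n$ and $j=i_l$.*

1. *$\varpi_i-\dim P/P^l=s_{i_l}\cdots s_{i_1}\varpi_i$.*
2. *$P/P^{l-1}$ has no submodule $\mathbb C_j$.*
3. *The sequence $P^{l-1}_j\to\widetilde P^{\,l-1}_j\to P^l_j\to0$ is exact.*

*For the graph $\Gamma$, the last $P^l$ is zero.*

*Proof.* Let $T$ be a finite-dimensional quotient of $P$, of dimension $\beta$. By [CB, Lem. 1], $(\beta,\beta)\le2\dim\operatorname{End}T\le2\beta_i$. So $\varpi_i-\beta$ has square length at most that of $\varpi_i$.

Assume (1) for $l-1$, and call that weight $\mu$. Reducedness gives $(\mu,\alpha_j)\ge0$, so $\mu+\alpha_j$ violates the bound. This proves (2).

Let $h_2,h_1,h_0$ be the dimensions of the homology of (2.1), from left to right. We have $h_1(P)=0$, $h_0(P)=\delta_{ij}$, and $h_2(T)=0$ for $T=P/P^{l-1}$. The long exact sequence gives $h_1(P^{l-1})=0$, which is (3). It also gives
$$h_0(P^{l-1})=\delta_{ij}+h_1(T)-h_0(T)=(\mu,\alpha_j),$$
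which is (1). The last claim holds because every $w_0\varpi_i-\alpha_j$ violates the bound. ∎

Consider flags of submodules
$$P=U_{-1}\supseteq U_0\supseteq\dots\supseteq U_n=P^n,\qquad D_l:=U_{l-1}/U_l\ \text{ supported at }i_l.$$
By Lemma 3.1(2) and descending induction, $U_l\subseteq P^l$. Put
$$N_l=P^l/U_l,\qquad c_l=\dim N_{l,i_l}.$$
Let $\mathcal F_{\mathbf c}$ be the projective variety of flags with given $\mathbf c=(c_l)$. Its *tautological bundles* are the $N_{l,i_l}$. It is the variety of all flags of submodules of $P/P^n$ of type $\mathbf b=(\dim D_l)$, where
$$b_l=b_l^0+c_l-c_{l^-},\qquad b^0_l=\dim P^{l-1}/P^l. \tag{3.1}$$
Here $c_l=0$ for indices outside $[0,n]$. If $c_0=0$, then $\mathbf c=0$ and $\mathcal F_{\mathbf c}$ is a point. Otherwise $c_0=1$.

These varieties have an intrinsic description. Given a module $N$, a vertex $j$ and a subspace
$$\operatorname{im}(\mathrm{out})\subseteq K\subseteq\ker(\mathrm{in})\subseteq\widetilde N_j,$$
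define a module $N(K)$ by replacing $N_j$ with $\widetilde N_j/K$. Its incoming map is the projection, and its outgoing map is induced by $\mathrm{out}\circ\mathrm{in}$. There is a morphism $N(K)\to N$ equal to the identity away from $j$.

A *chain* is a sequence $(K_1,\dots,K_l)$ with $N_0=\mathbb C_i$ and $N_k=N_{k-1}(K_k)$, the modification being made at $i_k$. Chains of length $l$ form a projective variety $\mathcal T_l$.

Given $U_{l-1}$, put $j=i_l$. The possible spaces $U_{l,j}$ are those lying between $\mathrm{in}(\widetilde U_{l-1,j})$ and $U_{l-1,j}\cap P^l_j$. By Lemma 3.1(3), they correspond exactly to the possible $K_l$, and $P^l/U_l=N_{l-1}(K_l)$. So, for $c_0=1$, the variety $\mathcal F_{\mathbf c}$ consists of the chains with dimensions $\mathbf c$ and $N_n=0$.

**From now on $\mathbf c$ vanishes at the red letters.** Red steps then leave $N$ unchanged. Hence $\mathcal F_{\mathbf c}$ is the same for $\Gamma$ and $\widehat\Gamma$, and the condition $N_n=0$ is automatic by the last claim of Lemma 3.1.

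For $k\ge1$ and $j=i_k$, put $\mathcal E_k=\widetilde N_{k,j}-N_{k,j}-N_{k-1,j}$. Lemma 3.1(1) gives, in $K^0(\mathcal F_{\mathbf c})$ and for $k\le n$,
$$\mathcal E_k=\delta_{ij}+\sum_{l<k,\ i_l\sim j}D_l\;-\;D_k\;-\;2\sum_{l<k,\ i_l=j}D_l. \tag{3.2}$$
For bundles $V$ and $E$ with Chern roots $x$ and $y$, put $\operatorname{eu}(V^*\otimes E)=\prod(u+y-x)$, and extend this to virtual $E$. Define
$$\Theta_{\mathbf c}=\prod_{k=1}^n\operatorname{eu}(V_k^*\otimes\mathcal E_k)=Q_0(u)\prod_l\prod_{y}a_l(u+y). \tag{3.3}$$
In the last product $y$ runs over the Chern roots of $N_{l,i_l}$. The coefficients of $\Theta_{\mathbf c}$ lie in $S\otimes H^*(\mathcal F_{\mathbf c})$.

## 4. The kernel of the Kirwan map

**Proposition 4.1.** *The ideal $J_0$ is generated by $J_1$ and the polar coefficients of the series $\int_\alpha\Theta_{\mathbf c}$, for $c_0=1$ and $\alpha\in\mathsf H(\mathcal F_{\mathbf c})$.*

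*Proof.* We work $G\times\mathbb C^\times$-equivariantly. The group $\mathbb C^\times$, with parameter $u$, scales all the modules $N_l$.

**Step 1: Segre series.** Let $C$ be a closed cone in a vector bundle $E$ over $X$, with inclusion $\iota:C\to E$ and zero section $z:X\to C$. For $\alpha\in\mathsf H(C)$, put
$$s(\alpha)=\operatorname{eu}(E)^{-1}\,0^!\iota_*\alpha\in\mathsf H^G(X)(\!(u^{-1})\!).$$
The class $\operatorname{eu}(E)\alpha$ vanishes off the zero section, and $z_*$ is injective because $0^!\iota_*z_*=\operatorname{eu}(E)$ is monic in $u$. So $s$ is the inverse of $z_*$ after localization, and it does not depend on $E$. By the projective bundle formula, the coefficient of $u^{-1}$ in $s(\alpha)$ is the pushforward of the class induced on $\mathbb P(C)$.

Apply this to the cones
$$C_l=\{(M,\tau,\phi):\ M\in\Lambda'_l,\ \tau\in\mathcal T_l,\ \phi\in\operatorname{Hom}(M,N_l)\}$$
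over $\Lambda'_l\times\mathcal T_l$, and call the resulting maps $s_l$. The proper map $\mathbb P(C_0)\to\Lambda'_0$ has image $\Lambda'_0\setminus\Lambda_0$. Hence $J_0/J_1$ consists of the coefficients of $u^{-1}$ in the elements of $\operatorname{im}s_0$.

**Step 2: a surjection $\Xi_l:\mathsf H(C_l)\to\mathsf H(C_{l-1})$.** We resolve degeneracy loci by Grassmannians, as in [P]. Put $j=i_l$ and
$$X=\{(M,\tau,\phi):\ M\in\Lambda_l,\ \tau\in\mathcal T_{l-1},\ \phi\in\operatorname{Hom}(M,N_{l-1})\}.$$
On $X$ there is a map of vector bundles
$$\theta:E=\ker(\mathrm{in}_M)\oplus N_{l-1,j}\longrightarrow\widetilde N_{l-1,j},\qquad(x,y)\mapsto\phi(x)-\mathrm{out}(y).$$
Extending $M$ and $\phi$ to $V_l$ amounts to choosing a map $f:V_l\to E$ with $\theta f=0$. Thus
$$C_{l-1}=\{f\in\operatorname{Hom}(V_l,E):\theta f=0\}.$$

Since $\mathrm{in}_M$ is onto, $\phi$ lifts to $N_{l-1}(K)$ exactly when $\operatorname{im}\theta\subseteq K$, and the lift is unique. Thus
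$$\widetilde X:=C_l|_{\Lambda_l}=\{(x,K):\ x\in X,\ \operatorname{im}\theta_x\subseteq K\subseteq\ker(\mathrm{in})\}.$$
This variety is proper over $X$.

Define $\Xi_l$ as follows. Restrict to $\widetilde X$ and pull back to $\operatorname{Hom}(V_l,E)$. Apply the localized Euler class of the section $f\mapsto\theta f$ of $\operatorname{Hom}(V_l,K)$. Then push forward to $C_{l-1}$.

To prove surjectivity, let $X_r$ be the locus where $\theta$ has rank $r$. Over $X_r$ the cone $C_{l-1}$ is a vector bundle. The part of $\widetilde X$ with $\dim K=r$ maps into $X_{\le r}$, isomorphically over $X_r$, and there our section is transverse.

Take a class on $C_{l-1}|_{X_{\le r}}$. Its restriction over $X_r$ is pulled back from a class on $X_r$. Extend the latter to the part of $C_l$ with $\dim K=r$, and subtract its image under $\Xi_l$. The difference is supported over $X_{\le r-1}$. Induction on $r$ proves that $\Xi_l$ is onto.

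**Step 3: the effect on Segre series.** Embed $\widetilde X$ in the bundle of vertex-graded linear maps $M^l\to N_{l-1}$. Embed $C_{l-1}$ in the direct sum of this bundle with $\operatorname{Hom}(V_l,N_{l-1,j})$. A localized Euler class pushes forward to the ordinary one, and $K-N_{l-1,j}=\mathcal E_l$. Hence
$$s_{l-1}\Xi_l(\alpha)=\mathrm{pr}_*\big(\operatorname{eu}(V_l^*\otimes\mathcal E_l)\cap p^*s_l(\alpha)\big), \tag{4.1}$$
where $p:\Lambda'_{l-1}\to\Lambda'_l$ and $\mathrm{pr}:\mathcal T_l\to\mathcal T_{l-1}$ are the natural maps.

**Step 4.** At the end of the word we have $M^{n'}=0$, so $C_{n'}=\mathcal T_{n'}$, with trivial group action. By Step 2, $\mathsf H(C_0)$ is spanned over $S[u]$ by the classes $\Xi_1\cdots\Xi_{n'}(\alpha)$ with $\alpha$ a non-equivariant class on $\mathcal T_{n'}$.

If $\phi:M^l\to N_l$ is not onto, then it fails to be onto at a vertex other than $i_l$, because $N_{l,i_l}$ is spanned by its neighbours. So $\Xi_l$ preserves the property of being supported on non-surjective maps.

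Suppose $\alpha$ is supported on chains with $N_{l,i_l}\ne0$ for a red letter $i_l$. No map $M^l\to N_l$ is then onto, because $M^l_{i_l}=0$. So the resulting class on $C_0$ is supported on the zero section, and its Segre series is a polynomial.

The remaining chains form the varieties $\mathcal F_{\mathbf c}$. For them, (4.1) gives the series $\int_\alpha\Theta_{\mathbf c}$. Step 1 finishes the proof. ∎

## 5. The varieties $\mathcal F_{\mathbf c}$ and $q$-characters

In this section we use $\Gamma$, omit red letters, and put $P^l=U_l=0$ for $l\ge\ell$. Write $m(\mathbf c)=Y_0\prod_lA_l^{-c_l}=\prod_lY_l^{m_l}$. Then
$$m_l=\delta_{l0}+\dim\widetilde N_{l,i_l}-c_l-c_{l^-}. \tag{5.1}$$
The next statement is a form of the Hernandez–Leclerc formula [HL]. We give a direct proof.

**Proposition 5.1.** $\displaystyle\sum_{\mathbf c}\chi(\mathcal F_{\mathbf c})\,m(\mathbf c)=\chi_q(L(Y_0))$.

*Proof.* For $\imath\in I$, let $\mathfrak K_\imath$ be the ring generated by the $Y_s(1+A_s^{-1})$ for slots over $\imath$ and the $Y_s^{\pm1}$ for all other slots. By [FM], $\chi_q(L(Y_0))$ is the unique element of $\bigcap_\imath\mathfrak K_\imath$ whose only dominant term is $Y_0$.

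If $\mathbf c\ne0$, choose $l$ with $c_l\neq0$ and $l^+$ maximal. Then $m_{l^+}=-c_l<0$. So $Y_0$ is the only dominant term of our sum.

Fix a colour $j$, with occurrences $l_1<l_2<\cdots$. Fix the components of a flag at all other colours. The spaces $T_s=U_{l_s,j}$ are then subject only to $T_{s+1}\subseteq T_s$ and
$$T_s^-:=\mathrm{in}(\widetilde U_{l_s,j})\ \subseteq\ T_s\ \subseteq\ T^+_s:=P^{l_s}_j\cap\mathrm{out}^{-1}(\widetilde U_{l_{s+1},j}).$$
So the choices are the subrepresentations $E'$ of the representation $E_s=T^+_s/T^-_s$ of the quiver $1\leftarrow2\leftarrow\cdots$.

For $l_s>0$, Lemma 3.1(3) gives an exact sequence
$$0\to P_j^{l_{s-1}}/T^+_{s-1}\to\widetilde N_{l_s,j}\to P^{l_s}_j/T^-_s\to0,$$
whose first term is zero when $s=1$. With (5.1), this yields
$$m_{l_s}=\dim E'_s-\dim(E_{s-1}/E'_{s-1}).$$
The same formula holds for $l_s=0$, where both sides equal $1-c_0$.

Euler characteristics of quiver Grassmannians are multiplicative in direct sums. Decompose $E$ into interval modules. The contribution of all $E'$ is then a monomial in the other colours times a product of factors
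$$Y_{l_s}\cdots Y_{l_{s'}}\big(1+A_{l_{s'}}^{-1}+A_{l_{s'}}^{-1}A_{l_{s'-1}}^{-1}+\dots+A_{l_{s'}}^{-1}\cdots A_{l_s}^{-1}\big).$$
These are rank-one Kirillov–Reshetikhin characters, so they lie in $\mathfrak K_\imath$ when $j$ lies over $\imath$.

The colours over $\imath$ are pairwise non-adjacent, so we can treat them simultaneously. Integrating with respect to Euler characteristic shows that the whole sum lies in $\mathfrak K_\imath$. ∎

**Proposition 5.2.** *Either $\mathcal F_{\mathbf c}$ is finite, or $\mathfrak g=F_4$, $\chi(\mathcal F_{\mathbf c})=2$ and $\dim\mathcal F_{\mathbf c}=1$. In the second case the tautological classes span a line in $H^2(\mathcal F_{\mathbf c})$.*

*Proof.* The grading of $P$ defines a $\mathbb C^\times$-action on $\mathcal F_{\mathbf c}$. A fixed point is a family of subspaces $T_{l,g}\subseteq(P^l_{i_l})_g$, where $g$ is the degree. Split the fixed locus into pieces $\mathcal F_{\tilde{\mathbf c}}$ according to their codimensions $\tilde c_{l,g}$.

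Order the pairs $(l,g)$ by increasing $g$, and for equal $g$ by decreasing $l$. Each condition defining a flag says that some $T_{l,g}$ contains a fixed subspace or the image of an earlier subspace.

We show by induction on $\sum c_l$ that each piece is finite or is $\mathbb P^1$. Take the last $(l,g)$ with $\tilde c_{l,g}\ne0$, and replace $T_{l,g}$ by the whole space. This maps $\mathcal F_{\tilde{\mathbf c}}$ to a smaller piece. The fibres are Grassmannians of quotients of the cokernel of a map of vector bundles.

If the image is finite, then $\mathcal F_{\tilde{\mathbf c}}$ is a disjoint union of Grassmannians. If the image is $\mathbb P^1$, semicontinuity gives $\chi(\mathcal F_{\tilde{\mathbf c}})\ge2$, with equality only if all fibres are points.

So every nonempty piece has positive Euler characteristic. By (H) and Proposition 5.1, their sum $\chi(\mathcal F_{\mathbf c})$ is at most $2$, and at most $1$ outside type $F_4$. This completes the induction.

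An ample tautological line bundle has different weights at the two limits of a non-constant orbit, so these limits lie in different pieces. If there is only one piece, it therefore equals $\mathcal F_{\mathbf c}$, and we are done.

Otherwise there are exactly two fixed points. A projective variety of dimension $d$ with a linearized $\mathbb C^\times$-action has at least $d+1$ fixed points, so $\dim\mathcal F_{\mathbf c}\le1$. Every curve in $\mathcal F_{\mathbf c}$ joins the two fixed points. The degrees of equivariant line bundles on it are proportional to the differences of their two weights. This proves the last assertion. ∎

In particular, only $H_0$ and $H_2$ contribute to Proposition 4.1, and both are spanned by algebraic cycles. **So $J$ is the same for both choices of $\mathsf H$.** By (3.3), it has the generators listed in Theorem B; any given slot becomes relevant after enlarging the interval.

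## 6. An R-matrix identity

Orient the graph as in [VV]. For a word with multiplicities $\mathbf b$, of total dimension $\beta$, let $\pi_{\mathbf b}:\mathscr X_{\mathbf b}\to\operatorname{Rep}_\beta$ be Lusztig's space of representations with a descending flag of type $\mathbf b$. Put $\mathscr L_{\mathbf b}=\pi_{\mathbf b*}\mathbb C$.

The equivariant Ext groups between these complexes vanish in odd degrees. For complete flags they form the quiver Hecke algebra $R(\beta)$ [VV11], with generators $e(\mathbf j)$, $x_a$ and $\tau_a$. We normalize the dots $x_a$ to be the Chern classes of the successive quotients.

Write $e(\mathbf b)$ for the idempotent of the expanded word, and $S_{\mathbf b}$ for the polynomials in the dots that are symmetric in each block. The complex attached to $e(\mathbf b)$ is a sum of $\mathbf b!=\prod b_l!$ shifts of $\mathscr L_{\mathbf b}$, compatibly with the action of $S_{\mathbf b}$.

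We use the intertwiners of [KKK, §1.3]. They are $\varphi_a=\tau_a(x_a-x_{a+1})+1$ on equal labels, and $\varphi_a=\tau_a$ otherwise. They satisfy the braid relations and the following identities:

* $\varphi_wx_a=x_{w(a)}\varphi_w$.
* $\varphi_w\tau_a=\tau_{w(a)}\varphi_w$ if $w(a+1)=w(a)+1$.
* $\varphi_a^2=\pm(x_a-x_{a+1})$ on adjacent labels, and $\varphi_a^2=1$ otherwise.
* $\tau_a\varphi_a=\tau_a$ on equal labels.

Call an $R(\beta)$-module $L$ *cyclotomic* if $x_1L=0$ and $e(\mathbf j)L=0$ whenever $j_1\ne i$.

Put $\mathbf v=(0,v_1,\dots,v_n)$, of total dimension $\nu$, and let $\mathbf b=(b_0,\dots,b_n)\ne0$. Write $[k,l]=\prod(u+y-x)$, where $x$ runs over the dots of block $k$ of $\mathbf v$, and $y$ over those of block $l$ of $\mathbf b$. Let $\Delta_<$, $\Delta_=$ and $\Delta_>$ be the products of the $[k,l]$ with $i_l=i_k$ and with $l<k$, $l=k$ and $l>k$ respectively. Let $Q^{(i)}=\prod(u-x)$, over all dots of $\mathbf v$ with label $i$. Set
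$$\Theta=\frac{Q^{(i)}\prod_{l<k,\ i_l\sim i_k}[k,l]}{\Delta_=\,\Delta_<^2}\in(S_{\mathbf v}\otimes S_{\mathbf b})(\!(u^{-1})\!).$$
By (3.2), this specializes to $\Theta_{\mathbf c}$ when the $y$ are the Chern roots of the $D_l$ and the red dots of $\mathbf v$ are set to zero.

**Proposition 6.1.** *Let $L$ be a cyclotomic $R(\beta)$-module. Let $M$ be an $R(\nu)$-module such that*
$$e(\mathbf j)M=0\quad\text{whenever }\mathbf j\text{ begins with }i_1^{v_1}\cdots i_l^{v_l}\,i_l\text{ for some }0\le l\le n. \tag{6.1}$$
*Then the polar coefficients of $\Theta$ annihilate $e(\mathbf v)M\otimes e(\mathbf b)L$.*

*Proof.* Let $L_u=L[u]$, with all dots shifted by $u$. Extend the two convolution products $M\circ L_u$ and $L_u\circ M$ to Laurent series in $u^{-1}$. Their elements are unique sums $\sum_w\tau_w\otimes z_w$ over shuffles $w$, with $z_w\in(M\otimes L)(\!(u^{-1})\!)$. Call such a sum *integral* if every $z_w$ is a polynomial in $u$. The integral elements form a submodule.

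For a shuffle $w$ we have, in the Bruhat order,
$$\varphi_w\otimes z=\pm\tau_w\otimes\Delta_wz+\sum_{w'<w}\tau_{w'}\otimes z_{w'}. \tag{6.2}$$
Here $\Delta_w=\prod(u+y-x)$, over the equally labelled pairs of strands crossed by $w$.

Let $\omega$ be the longest shuffle and $\Delta=\Delta_\omega$. Both $\Delta$ and $Q^{(i)}$ commute with $R(\nu)\otimes R(\beta)$. So there is a module map from the extension of $M\circ L_u$ to that of $L_u\circ M$, given by
$$\mathsf R(1\otimes z)=\varphi_\omega\otimes Q^{(i)}\Delta^{-1}z.$$

**Step 1: $\mathsf R$ preserves integrality.** Compare the braiders of [KKOP]. Moving $Q^{(i)}$ through $\varphi_\omega$ turns it into the product $\mathbf Q$ of the factors $u-x_a$ over positions $a\le|\nu|$ with label $i$.

If $w\ne\omega$, then $p=w(1)\le|\nu|$. So we may take $\tau_w=\tau_{p-1}\cdots\tau_1\tau_{w''}$ with $w''(1)=1$. The element $\mathbf Q$ commutes with $\tau_1,\dots,\tau_{p-1}$. It kills $\tau_{w''}\otimes z$, whose first strand has label $i$ and satisfies $x_1=u$.

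By (6.2), $\mathsf R(1\otimes z)=\pm\mathbf Q\tau_\omega\otimes z$, which is integral if $z$ is.

**Step 2: an integral vector.** Denote the blocks of strands by $M_l$ and $L_l$, and consider the arrangements
$$\mathrm I=M_0L_0M_1L_1\cdots M_nL_n,\qquad\mathrm{II}=L_0M_0L_1M_1\cdots L_nM_n.$$
Let
$$w_1:ML\to\mathrm I,\qquad w_2:LM\to\mathrm I,\qquad w_3:LM\to\mathrm{II},\qquad\sigma:\mathrm{II}\to\mathrm I$$
be the block permutations. Then $\omega=w_1^{-1}w_2$ and $w_2=\sigma w_3$, with lengths adding.

Take $z\in e(\mathbf v)M\otimes e(\mathbf b)L$. At the first position where a shuffle $w'<w_1$ differs from $\mathrm I$, it has an $M$-strand in place of a strand of some $L_l$. The labels of its $M$-strands then begin with $i_1^{v_1}\cdots i_l^{v_l}i_l$. By (6.1), all lower terms of (6.2) vanish. So
$$\varphi_{w_1}\otimes\Delta_<^{-1}z=\pm\tau_{w_1}\otimes z$$
is integral. Apply $\mathsf R$ and the formula for $\varphi_a^2$. We find that $\varphi_{w_2}\otimes\Delta_>^{-1}\Theta z$ is integral.

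**Step 3.** Apply $\tau_{w_*}$, where $w_*$ is the longest element of $\prod_l\mathfrak S_{v_l+b_l}$. Each of these blocks has a single label, so
$$\tau_{w_*}\varphi_\sigma=\tau_{w_*}=\tau_\sigma\tau_{w_{**}},$$
where $w_{**}$ is the longest element of $\prod_l\mathfrak S_{b_l}\times\mathfrak S_{v_l}$.

Move $\tau_{w_{**}}$ through $\varphi_{w_3}$. It becomes the product $\partial$ of the longest crossings in the blocks of $\mathbf v$ and $\mathbf b$. Hence $\tau_\sigma\varphi_{w_3}\otimes\Delta_>^{-1}\Theta\,\partial z$ is integral. By (6.2), its $\tau_{w_2}$-coefficient is $\pm\Theta\,\partial z$.

So the polar coefficients of $\Theta$ kill the image of $\partial$. They are central in the tensor product of the nil-Hecke algebras of the blocks, in which $\partial$ generates the unit two-sided ideal. Therefore they act by zero. ∎

## 7. A cyclotomic module that detects $\mathcal F_{\mathbf c}$

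We return to $\widehat\Gamma$ and put $\beta=\dim P/P^n$. By Lemma 3.1, $\varpi_i-\beta$ is an extremal weight of $V(\varpi_i)$. By [KK], there is a unique simple cyclotomic $R(\beta)$-module $L$.

**Proposition 7.1.** *Suppose $\mathcal F_{\mathbf c}\neq\emptyset$, and let $\mathbf b$ be given by (3.1). Every element of $S_{\mathbf b}$ that annihilates $e(\mathbf b)L$ vanishes in $H^*(\mathcal F_{\mathbf c})$.*

*Proof.* Consider $f_{i_n}^{(b_n)}\cdots f_{i_0}^{(b_0)}v_{\varpi_i}$ as a multiple of the extremal vector. By cyclotomic categorification [KK], the coefficient is $\dim e(\mathbf b)L/\mathbf b!$. In the realization of $V(\varpi_i)$ by constructible functions on quotients of $P$ [N, GLS], it is $\chi(\mathcal F_{\mathbf c})$. Hence
$$\dim e(\mathbf b)L=\mathbf b!\,\chi(\mathcal F_{\mathbf c})>0. \tag{7.1}$$
The annihilator is therefore a proper graded ideal. This settles the case where $\mathcal F_{\mathbf c}$ is finite, and so all types except $F_4$.

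Now let $\mathcal F_{\mathbf c}$ be a curve. By Proposition 5.2, the kernel of $S^2_{\mathbf b}\to H^2(\mathcal F_{\mathbf c})$ is a hyperplane. It suffices to prove:

* (a) this hyperplane annihilates $e(\mathbf b)L$;
* (b) the whole degree-two part $S^2_{\mathbf b}$ does not.

**Proof of (a).** We use a Morse functor, as in [VV, §6]. View $P/P^n$ as a point $(x,y)$ of Lusztig's nilpotent Lagrangian in $T^*\operatorname{Rep}_\beta$. Choose a generic quadratic function $f$ with $f(x)=0$ and $df_x=y$. Then $(x,y)$ is an isolated point of the intersection of this Lagrangian with the graph of $df$. Put $\mathsf M(\mathscr K)=H^*(\phi_f\mathscr K)_x$.

For any type $\mathbf j$, the critical points of $f\pi_{\mathbf j}$ over $x$ are the flags of submodules of $P/P^n$ of that type. By proper base change, $\mathsf M(\mathscr L_{\mathbf j})$ is the cohomology of a complex on this flag variety. In particular, $S_{\mathbf b}$ acts on $\mathsf M(\mathscr L_{\mathbf b})$ through $H^*(\mathcal F_{\mathbf c})$.

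For $\mathbf b^0$ the flag variety is a single isolated critical point, so $\mathsf M(\mathscr L_{\mathbf b^0})\ne0$. Choose a simple perverse constituent $\mathscr P$ of $\mathscr L_{\mathbf b^0}$ with $\mathsf M(\mathscr P)\ne0$. Its multiplicity spaces form a simple $R(\beta)$-module $L'$ [CG, §8.6].

If $e(\mathbf j)L'\neq0$, then $P/P^n$ has a composition series of type $\mathbf j$. Its top is $\mathbb C_i$, so $j_1=i\ne j_2$. The restriction of $L'$ to $R(\alpha_i)\otimes R(\beta-\alpha_i)$ is then simple [KL, §3.2], so $x_1L'=0$. Hence $L'=L$.

Let $L_{\mathbf b}$ be the multiplicity space of $\mathscr P$ in $\mathscr L_{\mathbf b}[\dim\mathscr X_{\mathbf b}]$. The $S_{\mathbf b}$-module $e(\mathbf b)L$ is a sum of copies of $L_{\mathbf b}$. The action of $g\in S_{\mathbf b}$ on $\mathsf M(\mathscr L_{\mathbf b})$ has a component $g\otimes1$ on $L_{\mathbf b}\otimes\mathsf M(\mathscr P)$, namely the component preserving the degree in $\mathsf M(\mathscr P)$. If $g$ acts by zero, so does this component. This proves (a).

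**Proof of (b).** By relative hard Lefschetz for $\pi_{\mathbf b}$, it is enough to show that $L_{\mathbf b}$ lies in odd degrees. An ample class in $S^2_{\mathbf b}$ then acts nontrivially.

By (7.1), $L_{\mathbf b^0}$ is one-dimensional, so it lies in degree zero. Since odd Ext groups vanish, the degrees of $L_{\mathbf b}$ have the parity of
$$\epsilon(\mathbf c)=\dim\mathscr X_{\mathbf b}-\dim\mathscr X_{\mathbf b^0}.$$
Here $\dim\mathscr X_{\mathbf b}=\sum b_lb_k$, over the pairs $l<k$ with $i_l=i_k$ or $i_l\to i_k$. We regard $\epsilon$ as a polynomial in $\mathbf c$.

Increasing $c_l$ by one moves a unit from $b_{l^+}$ to $b_l$. Modulo $2$, this changes $\epsilon$ by
$$1+b_l+b_{l^+}+\sum_{l<k<l^+,\ i_k\sim i_l}b_k\ \equiv\ 1+m_l+m_{l^+}. \tag{7.2}$$
The congruence holds because $m_k$ is the rank of the right side of (3.2), including for $k=0$.

The same rule governs the $q,t$-character. Its quantum torus ([H1]; see also [FHOO]) has bar-invariant monomials $\underline m$, with
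$$\underline m\cdot t\underline{A_l^{-1}}=t^{\,1\pm(m_l-m_{l^+})}\,\underline{mA_l^{-1}}. \tag{7.3}$$
The deformed ring $\mathfrak K_{\imath,t}$ is generated by the $\underline{Y_s}+\underline{Y_sA_s^{-1}}$ for slots over $\imath$ and the $\underline{Y_s}^{\pm1}$ for the other slots. The fundamental $q,t$-character is the unique element of $\bigcap_\imath\mathfrak K_{\imath,t}$ whose only dominant term is $\underline{Y_0}$.

Let $\mathcal Y^{\rm ev}$ be the $\mathbb Z[t^{\pm2}]$-span of the products of $\underline{Y_0}$ with factors $(t\underline{A_s^{-1}})^{\pm1}$. These factors commute with all monomials up to even powers of $t$. So a product of generators of $\mathfrak K_{\imath,t}$, times a power of $t$, has either all or none of its terms in $\mathcal Y^{\rm ev}$. The projection onto $\mathcal Y^{\rm ev}$ therefore preserves each $\mathfrak K_{\imath,t}$. By uniqueness, it fixes the $q,t$-character.

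Comparing (7.2) with (7.3), the coefficient of $\underline{m(\mathbf c)}$ lies in $t^{\epsilon(\mathbf c)}\mathbb Z[t^{\pm2}]$. Its value at $t=1$ is $\chi(\mathcal F_{\mathbf c})=2$, so by (H) it equals $t+t^{-1}$. Hence $\epsilon(\mathbf c)$ is odd, which proves (b). ∎

## 8. Proof of Theorems A and B

Return to the whole word of §2, with multiplicities $\mathbf v$, and let $R$ be its quiver Hecke algebra. When $v_{k^+}>0$, let $\mathbf v^{(k)}$ be obtained by moving one unit from $v_{k^+}$ to $v_k$. Let $\mathcal I\subseteq R$ be the two-sided ideal generated by the $e(\mathbf v^{(k)})$, and put $M=Re(\mathbf v)/\mathcal Ie(\mathbf v)$.

**Lemma 8.1.** *If $\mathbf j$ begins with $i_1^{v_1}\cdots i_l^{v_l}i_l$, then $e(\mathbf j)M=0$.*

*Proof.* The space $e(\mathbf j)Re(\mathbf v)$ is spanned by the elements $\tau_w$ times polynomials, for any choice of reduced expressions. Fix such a $w$.

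Let $B_h$ be the set of positions of block $h$. Put $B'_h=B_h$ for $h<l$, and let $B'_l$ be $B_l$ together with the next position. Take the first $h\le l$ with $w^{-1}(B'_h)\not\subseteq B_h$; it exists by counting. Then $w$ preserves all earlier blocks.

Let $p$ be the first position after $B_h$ with $w(p)\in B'_h$. This strand has label $i_h$, so $p\in B_{k^+}$ for some $k\ge h$. By minimality, it crosses every strand starting between $B_h$ and $p$. So $w$ has a reduced expression that first moves this strand to the end of block $k$. For that expression, $\tau_we(\mathbf v)$ factors through $e(\mathbf v^{(k)})$. ∎

Fix a relevant index and the window of blocks following it, as in §§3–7. Apply to $M$ the idempotent fixing the labels of all blocks outside this window. By Lemma 8.1, the resulting module satisfies (6.1).

By Proposition 6.1, each polar coefficient $\theta$ of $\Theta$ lies in
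$$\operatorname{Ann}(e(\mathbf v)M)\otimes S_{\mathbf b}+S_{\mathbf v}\otimes\operatorname{Ann}(e(\mathbf b)L).$$
By Proposition 7.1, integration over a class $\alpha\in\mathsf H(\mathcal F_{\mathbf c})$ kills the second summand. So $g=\int_\alpha\theta$ satisfies $ge(\mathbf v)\in\mathcal I$.

Pass to direct summands and forget equivariance at the red vertices. We find that each polar coefficient of $\int_\alpha\Theta_{\mathbf c}$ acts on $\mathscr L_{\mathbf v}$ as a sum of morphisms factoring through shifts of the $\mathscr L_{\mathbf v^{(k)}}$.

Up to shift, $\mathscr L_{\mathbf v}$ is the flag-incidence complex $\mathscr L_\gamma$ of [VV]. The complex $\mathscr L_{\mathbf v^{(k)}}$ is $\mathscr L_\eta$, where $\eta$ is obtained from $\gamma$ by raising one position within its colour; thus $\eta\in\operatorname{Up}(\gamma)$. By [VV, Def. 2.11], morphisms factoring through such an $\mathscr L_\eta$ vanish in $\widehat{\mathrm B}_\gamma$.

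Proposition 4.1 now gives $r_\gamma(J)=0$. Since $S/J$ is graded and finite-dimensional, $\ker\kappa_\gamma=J\widehat R_\gamma$. Hence $\ker\kappa_\gamma\subseteq\ker r_\gamma$, and (1.1) gives equality.

The map $r_\gamma$ is onto [VV, Cor. 2.12], so $\widehat{\mathrm B}_\gamma=S/J$. By (2.2) and the end of §5, this ring is both the pure cohomology and the Chow ring of $\mathfrak L_{\rho,\gamma}$, and $J$ has the stated generators. This proves Theorems A and B. ∎

## References

* [BT] T. M. Botta, S. Tamagni, *Quasimap critical cohomology, Coulomb branches, and quantum groups*, arXiv:2608.29400.
* [CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).
* [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
* [FHOO] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and propagation of positivity*, arXiv:2101.07489.
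* [FM] E. Frenkel, E. Mukhin, *Combinatorics of q-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001).
* [FO] R. Fujita, S.-j. Oh, *Q-data and representation theory of untwisted quantum affine algebras*, Comm. Math. Phys. 384 (2021).
* [GLS] C. Geiss, B. Leclerc, J. Schröer, *Verma modules and preprojective algebras*, Nagoya Math. J. 182 (2006).
* [H1] D. Hernandez, *Algebraic approach to q,t-characters*, Adv. Math. 187 (2004).
* [H2] D. Hernandez, *Monomials of q and q,t-characters for non simply-laced quantum affinizations*, Math. Z. 250 (2005).
* [HL] D. Hernandez, B. Leclerc, *A cluster algebra approach to q-characters of Kirillov–Reshetikhin modules*, J. Eur. Math. Soc. 18 (2016).
* [Ki] F. Kirwan, *The cohomology rings of moduli spaces of bundles over Riemann surfaces*, J. Amer. Math. Soc. 5 (1992).
* [KK] S.-J. Kang, M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).
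* [KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018).
* [KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Localizations for quiver Hecke algebras*, Pure Appl. Math. Q. 17 (2021).
* [KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
* [KTWWY] J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, *Highest weights for truncated shifted Yangians and product monomial crystals*, arXiv:1511.09131.
* [N] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994).
* [O] OpenAI, *The equivariant cohomological Hikita conjecture for arbitrary quivers*, preprint, September 2026, github.com/openai/math.
* [P] P. Pragacz, *Enumerative geometry of degeneracy loci*, Ann. Sci. École Norm. Sup. 21 (1988).
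* [VV] M. Varagnolo, E. Vasserot, *The non symmetric Hikita conjecture*, arXiv:2611.27331.
* [VV11] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).
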